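# Beyond LU: quadratic zone subsumption with bounds on pairs of clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbreteau, Kini, Srivathsan and Walukiewicz gave a quadratic test for inclusion of a zone in the region closure of another. The test was later extended to the LU-abstraction, which is optimal among abstractions that depend only on per-clock bounds. We give a strictly coarser sound abstraction that still has a quadratic test. Its parameters are bounds on *pairs* of clocks, computed in polynomial time. On a family of automata with $3m+1$ clocks it needs $m+1$ nodes, while every cover by zones or LU-abstractions of zones needs $2^m$, however the zones and bounds are chosen. We also determine the coarsest abstraction that depends only on the order in which pairs of constraints are tested. Finally, we give a finite, sound, polynomial-time subsumption for automata with diagonal constraints.

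## 1. Known results and what is new

Forward analysis of a timed automaton discards a zone $Z$ when $Z\subseteq\mathfrak a(Z')$ for a stored zone $Z'$. The abstraction $\mathfrak a$ should be coarse and the test should be cheap. Let $n$ be the number of clocks.

**Diagonal-free automata.** The main theorem of [1] is an $O(n^2)$ test for the region closure, also when applied after $\mathrm{Extra}^+_{LU}$. Herbreteau, Srivathsan and Walukiewicz [2] obtained an $O(n^2)$ test for the coarser abstraction $\mathfrak a_{LU}$ of Behrmann et al. [3]. They proved that, on time-elapsed zones, it is the coarsest sound abstraction depending only on the bounds $L,U$.

The choice of bounds has been improved by static analysis [4], by lazy refinement [5], and by the $\mathcal G$-simulations of Gastin, Mukherjee and Srivathsan [7, 8]. Without diagonals, a $\mathcal G$-simulation is an LU-simulation that distinguishes strict from non-strict bounds. Other refinement methods choose during the search which difference constraints to keep [12, 13]. See [9] for a survey.

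**Diagonal constraints.** No extrapolation with finite range is sound [10]. Zone-based methods therefore split zones [11] or use simulations [6, 7]. Splitting can produce exponentially many pieces, and deciding failure of these simulation tests is NP-complete [6, 9].

**New results.**

1. **A coarser abstraction at the same cost** (Theorems 1 and 2). Start from any valid LU bounds, such as those of [3, 4, 7, 8]. We compute in polynomial time a sound abstraction $\mathfrak a_P\supseteq\mathfrak a_{LU}$ for which $Z\subseteq\mathfrak a_P(Z')$ is decidable in time $O(n^2)$.
2. **An exponential separation** (Theorem 3). The gain cannot be recovered by a better search order, by lazy bounds, or by merging zones.
3. **An optimal refinement** (Theorem 4). We identify the coarsest sound abstraction that depends only on which constraints, and which ordered pairs of constraints, can be tested along a path. One polynomial-time computation per zone reduces its inclusion test to $O(n^2)$ comparisons.
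4. **Diagonal constraints** (Theorem 5). A polynomial-time map with finite range sends each zone to a single zone with the same timed behaviours. To my knowledge, this gives the first finite, sound subsumption for such automata that is decidable in polynomial time.

The idea behind the first three results is that an upper bound on $y-x$ matters only if *one path* tests $x$ from above and $y$ from below. Per-clock bounds cannot express this.

The results are theoretical, and no experiments are reported. Lazy bounds are tailored to a single zone, so on some automata the algorithm of [5] may still store fewer nodes than ours.

## 2. Preliminaries

Let $X$ be a set of $n\ge2$ clocks and $X_0=X\cup\{0\}$. Every $w\in\mathbb R^X$ is extended by $w(0)=0$. A *valuation* is a nonnegative element of $\mathbb R^X$.

An *upper atom* is $x<c$ or $x\le c$, and a *lower atom* is $x>c$ or $x\ge c$, with $c\in\mathbb N$. A transition carries a guard and a set of clocks to reset. Until Section 8, guards are conjunctions of atoms.

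A *timed word* from a state $q$ is a path $e_1\dots e_r$ from $q$ together with times $0\le\tau_1\le\dots\le\tau_r$. Let $\mathrm{Lang}(q,v)$ be the set of timed words executable from $(q,v)$, and let $\mathrm{Lang}(q,Z)=\bigcup_{v\in Z}\mathrm{Lang}(q,v)$. Forgetting the times gives $\mathrm{Paths}(q,Z)$.

A *zone* is a nonempty set of valuations defined by constraints $y-x<c$ or $y-x\le c$, with $x,y\in X_0$ and $c\in\mathbb Z$. It is *time-elapsed* if it is closed under delays.

**Codes.** The *code* of a real $r$ is $\langle r\rangle=r$ if $r\in\mathbb Z$, and $\langle r\rangle=\lfloor r\rfloor+\frac12$ otherwise. This map is nondecreasing and $\langle-r\rangle=-\langle r\rangle$. Put
$$Z_{xy}=\sup_{v\in Z}\,\langle v(y)-v(x)\rangle .$$
This is the canonical difference bound matrix of $Z$, with $(\le,c)$ written as $c$ and $(<,c)$ as $c-\frac12$. Zones are given in this form. Bounds such as $O(n^2)$ count arithmetic operations.

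An upper atom reads $\langle x\rangle\le\gamma$, and a lower atom reads $\langle x\rangle>\gamma$, for a unique $\gamma\in\frac12\mathbb Z$, called its *level*.

**LU-abstraction.** For $L,U:X\to\frac12\mathbb Z\cup\{\pm\infty\}$, define the preorder $v\preceq_{LU}v'$ by requiring, for all $x$,
$$v'(x)>v(x)\Rightarrow\langle v(x)\rangle>U_x,\qquad v'(x)<v(x)\Rightarrow\langle v'(x)\rangle>L_x .$$
Let $\mathfrak a_{LU}(Z)=\{v: v\preceq_{LU}v'\text{ for some }v'\in Z\}$. Integer bounds give the abstraction of [2, 3]. Half-integer bounds give the diagonal-free $\mathcal G$-simulations [8]. For $L=U=+\infty$ we get $Z$ itself.

The bounds are *valid at $q$* if $v\preceq_{LU}v'$ implies $\mathrm{Lang}(q,v)\subseteq\mathrm{Lang}(q,v')$. The static analyses of [3, 4, 7, 8] produce valid bounds below $+\infty$.

We use two standard facts.

- **(F1)** Draw a constraint on $y-x$ as an edge $x\to y$. A finite system of difference constraints with real constants is unsatisfiable iff the constraints along some simple cycle add up to a false inequality.
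- **(F2)** If no bound is $+\infty$, every infinite sequence of zones has $i<j$ with $Z_j\subseteq\mathfrak a_{LU}(Z_i)$ [2, 3]. For half-integer bounds, round up.

**Forward search.** The search starts by storing $(q_0,Z_0)$, where $Z_0$ says that all clocks are equal. For each stored node $(q,Z)$ and each transition $e$ from $q$, it computes $\mathrm{Post}_e(Z)$ by waiting, firing $e$, and waiting. A nonempty result is stored unless it is subsumed.

**Lemma 1.** Suppose that a successor is discarded only if a stored node with the same state has all its paths. Allow any successor to be replaced by a zone with the same paths. If the search terminates, it stores an accepting state iff one is reachable.

*Proof.* For a transition $e$ from $q$ to $q'$, we have $\pi\in\mathrm{Paths}(q',\mathrm{Post}_eZ)$ iff $e\pi\in\mathrm{Paths}(q,Z)$. So a node created along a path $\pi$ has exactly the paths $\pi'$ for which $\pi\pi'$ is initially executable. Taking $\pi'$ empty shows that its state is reachable.

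Conversely, let $e_1\dots e_r$ be initially executable. By induction on $i$, some stored node at the state reached by $e_1\dots e_i$ has the path $e_{i+1}\dots e_r$. ∎

## 3. Abstractions generated by boxes

An *upper half-space on $x$* is $\{w\in\mathbb R^X:w(x)<a\}$ or $\{w\in\mathbb R^X:w(x)\le a\}$, with $a$ real. Lower half-spaces are defined symmetrically. A *box* is a nonempty intersection of finitely many such half-spaces. For distinct $x,y\in X_0$ put
$$\beta_{xy}(B)=\inf_{w\in B}\,\langle w(y)-w(x)\rangle .$$

The next lemma is the short-cycle argument of [10, 1, 2], stated for arbitrary boxes.

**Lemma 2.** A box $B$ meets a zone $Z$ iff $\beta_{xy}(B)\le Z_{xy}$ for all distinct $x,y\in X_0$. If $B$ misses $Z$, then so does one of its defining half-spaces, or the intersection of an upper and a lower one on different clocks.

*Proof.* A common point gives all the inequalities.

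If there is no common point, take a simple cycle as in (F1). It uses constraints of both $B$ and $Z$, since both sets are nonempty. Every edge of $B$ is incident with $0$. Hence the edges of $B$ on the cycle form a path $y\to0\to x$, where one edge may be absent (then $y=0$ or $x=0$). The rest of the cycle is a nonempty path of $Z$-edges from $x$ to $y$, so $x\ne y$.

Summing the $Z$-edges gives an upper bound on $y-x$ with an integer constant. It holds on $Z$, and it fails at every point satisfying the one or two edges of $B$. This proves both $\beta_{xy}(B)>Z_{xy}$ and the second assertion. ∎

For any family $\mathcal B$ of boxes, define
$$\mathfrak a_{\mathcal B}(Z)=\{\text{valuations }v:\text{ every }B\in\mathcal B\text{ containing }v\text{ meets }Z\}.$$
Thus $Z\subseteq\mathfrak a_{\mathcal B}(Z')$ iff every box of $\mathcal B$ that meets $Z$ also meets $Z'$. Smaller families give coarser abstractions.

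The *signature* of $Z$ is the matrix
$$\sigma(Z)_{xy}=\sup\{\beta_{xy}(B):B\in\mathcal B,\ B\cap Z\ne\emptyset\},\qquad \sup\emptyset=-\infty .$$

**Lemma 3.** $Z\subseteq\mathfrak a_{\mathcal B}(Z')$ iff $\sigma(Z)_{xy}\le\sigma(Z')_{xy}$ for all $x\ne y$.

*Proof.* The forward direction is immediate. Conversely, Lemma 2 gives $\sigma(Z')_{xy}\le Z'_{xy}$. So every $B\in\mathcal B$ meeting $Z$ satisfies $\beta_{xy}(B)\le\sigma(Z)_{xy}\le Z'_{xy}$. By Lemma 2 again, it meets $Z'$. ∎

An upper half-space on $x$ is *$\gamma$-bounded* if it is contained in $\{\langle x\rangle\le\gamma\}$. A lower half-space on $y$ is *$\gamma$-bounded* if it contains $\{\langle y\rangle>\gamma\}$. Both properties persist when $\gamma$ increases. A half-space is *LU-bounded* if it is $U_x$-bounded, respectively $L_y$-bounded.

By the definition of $\preceq_{LU}$, an LU-bounded half-space that contains $v$ contains every $v'$ with $v\preceq_{LU}v'$. Therefore:

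**(O)** If all boxes of $\mathcal B$ are defined by LU-bounded half-spaces, then $\mathfrak a_{LU}(Z)\subseteq\mathfrak a_{\mathcal B}(Z)$.

## 4. The quadratic test

*Pair bounds* $P$ consist of numbers in $\frac12\mathbb Z\cup\{-\infty\}$: bounds $U_x,L_x$ for each clock, and bounds $U_{xy}\le U_x$ and $L_{xy}\le L_y$ for each ordered pair of distinct clocks.

Let $\mathcal B(P)$ consist of:

- the LU-bounded half-spaces;
- the intersections of a $U_{xy}$-bounded upper half-space on $x$ with an $L_{xy}$-bounded lower half-space on $y$.

Write $\mathfrak a_P=\mathfrak a_{\mathcal B(P)}$. By (O), $\mathfrak a_{LU}\subseteq\mathfrak a_P$.

For $\gamma,z\in\frac12\mathbb Z$, put $\gamma\oplus z=\gamma+\lfloor z\rfloor$ if $\gamma\in\mathbb Z$, and $\gamma\oplus z=\gamma+z$ otherwise. Put $-\infty\oplus z=-\infty$. For finite $\gamma$ and any real $r$ with $\langle r\rangle=z$,
$$\min\{\langle b+r\rangle:\langle b\rangle>\gamma\}=(\gamma\oplus z)+\tfrac12 .\tag{1}$$
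Indeed, for integer $\gamma$ the condition is $b>\gamma$, and the minimum is $\gamma+\lfloor r\rfloor+\frac12$. Otherwise the condition is $b\ge\gamma+\frac12$, and the minimum is $\gamma+\frac12+z$.

**Theorem 1.** $Z\not\subseteq\mathfrak a_P(Z')$ iff there are clocks $x\ne y$ satisfying one of the following:

- **(a)** $Z'_{0y}<Z_{0y}$ and $Z'_{0y}\le L_y$;
- **(b)** $Z'_{x0}<Z_{x0}$ and $Z_{x0}\ge-U_x$;
- **(c)** $Z'_{xy}<Z_{xy}$, $\ Z_{x0}\ge-U_{xy}$ and $Z'_{xy}\le L_{xy}\oplus Z_{x0}$.

Hence inclusion is decidable in time $O(n+p)$, where $p<n^2$ is the number of pairs with $U_{xy}>-\infty$.

For integers $U_{xy}=U_x=\alpha_x$ and $L_{xy}=L_y=\alpha_y$, these are exactly the three conditions in the main theorem of [1].

*Proof.* Suppose $B\in\mathcal B(P)$ meets $Z$ and misses $Z'$. By Lemma 2, some entry satisfies $Z'_{ij}<\beta_{ij}(B)\le Z_{ij}$. Let $x$ and $y$ be the clocks of the upper and lower half-spaces of $B$, when present. Only the entries $(0,y)$, $(x,0)$ and $(x,y)$ of $\beta(B)$ can exceed $-\infty$.

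- *Entry $(0,y)$.* The lower half-space is $L_y$-bounded, so $\beta_{0y}(B)\le L_y+\frac12$. This gives (a).
- *Entry $(x,0)$.* The upper half-space is $U_x$-bounded, so $\beta_{x0}(B)\ge-U_x$. This gives (b).
- *Entry $(x,y)$.* Here $Z_{x0}\ge\beta_{x0}(B)\ge-U_{xy}$. So the upper half-space allows a value $w(x)$ with $\langle-w(x)\rangle=Z_{x0}$. The lower half-space allows every value $w(y)$ of code greater than $L_{xy}$. By (1), $\beta_{xy}(B)\le(L_{xy}\oplus Z_{x0})+\frac12$. This gives (c).

For the converse, associate with $v\in Z$ the half-spaces
$$H_v=\{w:w(x)\le v(x)\},\qquad H_v^\gamma=\{w:w(y)\ge v(y)\text{ or }\langle w(y)\rangle>\gamma\}.$$
Both contain $v$, and the second is $\gamma$-bounded.

In case (a), choose $v\in Z$ with $\langle v(y)\rangle>Z'_{0y}$. Then $H_v^{L_y}$ misses $Z'$.

In case (b), choose $v\in Z$ with $\langle-v(x)\rangle=Z_{x0}$. Then $H_v$ is $U_x$-bounded and misses $Z'$.

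In case (c), choose $v_1,v_2\in Z$ with $\langle v_1(y)-v_1(x)\rangle>Z'_{xy}$ and $\langle-v_2(x)\rangle=Z_{x0}$. For $i\in X_0$ put
$$f(i)=\max\{v_1(i)-v_1(x),\,v_2(i)-v_2(x)\},\qquad v(i)=f(i)-f(0).$$
Difference constraints, strict or not, are preserved by adding a constant to all coordinates and by pointwise maxima. So $v\in Z$. Since $v(i)-v(x)=f(i)$, we have both
$$\langle v(y)-v(x)\rangle>Z'_{xy}\quad\text{and}\quad\langle-v(x)\rangle=Z_{x0}.$$

The box $B=H_v\cap H_v^{L_{xy}}$ belongs to $\mathcal B(P)$ and contains $v$. Every $w\in B$ satisfies
$$\langle w(y)-w(x)\rangle\ge\langle w(y)-v(x)\rangle>Z'_{xy}.$$
The last inequality follows from the choice of $v$ if $w(y)\ge v(y)$, and from (1) otherwise. So $B$ misses $Z'$. ∎

## 5. Computing sound pair bounds

On a path $e_1\dots e_r$, an atom in the guard of $e_i$ is *exposed at position $i$* if none of $e_1,\dots,e_{i-1}$ resets its clock.

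A *profile* $\Pi=(A,I)$ consists of a finite set $A$ of atoms and a map $I$. To each upper atom $u\in A$ and lower atom $\ell\in A$ on different clocks, $I$ assigns one of the sets
$$\emptyset,\quad\{0\},\quad(-\infty,0],\quad[0,\infty),\quad\mathbb R .$$
Profiles are ordered by componentwise inclusion. The size $|\Pi|$ counts the atoms and the pairs with $I(u,\ell)\neq\emptyset$.

In the profile $\Pi(q)$ of a state $q$, the set $A$ consists of the atoms exposed on some path from $q$. Suppose a path from $q$ exposes $u$ at position $i$ and $\ell$ at position $j$. It contributes $(-\infty,0]$ if $i<j$, $\{0\}$ if $i=j$, and $[0,\infty)$ if $i>j$. The set $I(u,\ell)$ is the union of all contributions.

**Computation.** An atom is exposed from $q$ iff $q$ reaches a transition containing it by a path that does not reset its clock. For $u$ on $x$ and $\ell$ on $y$, consider the transitions $e$ that can be reached from $q$ without resetting $x$ or $y$.

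- The case $i=j$ occurs iff some such $e$ contains both atoms.
- The case $i<j$ occurs iff some such $e$ contains $u$, does not reset $y$, and has $\ell$ exposed from its target.
- The case $i>j$ is symmetric.

Each condition is decided for all states by one backward graph search. For an automaton $\mathcal A$ with $k$ distinct atoms, all profiles are thus computed in time $O(k^2|\mathcal A|)$.

**Probes.** For an atom $\varphi$ and $s\ge0$, let $H(\varphi,s)=\{w\in\mathbb R^X:w+s\models\varphi\}$. Testing single atoms after a delay is the idea underlying $\mathcal G$-simulation [7]. The *probes* of $\Pi$ are the half-spaces $H(\varphi,s)$ with $\varphi\in A$, together with the boxes
$$H(u,s)\cap H(\ell,t),\qquad s,t\ge0,\quad s-t\in I(u,\ell).$$
Let $\mathfrak a_{\Pi,L,U}$ be the abstraction generated by the probes whose half-spaces are LU-bounded. For $L=U=+\infty$ all probes are used, and we write $\mathfrak a_\Pi$.

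**The pair bounds $P(q)$.** Take bounds $L,U<+\infty$ valid at $q$. Let $(u,\ell)$ range over the pairs of $\Pi(q)$ with $u$ on $x$, $\ell$ on $y$ and $I(u,\ell)\ne\emptyset$. Set
$$U_{xy}=\min\{U_x,\ \max\mathrm{level}(u)\},\qquad L_{xy}=\min\{L_y,\ \max\mathrm{level}(\ell)\},$$
where $\max\emptyset=-\infty$.

**Theorem 2.** Let $L,U$ be valid at $q$. If $v\in\mathfrak a_{\Pi(q),L,U}(Z')$, then $\mathrm{Lang}(q,v)\subseteq\mathrm{Lang}(q,Z')$. If $L,U<+\infty$, then
$$\mathfrak a_{LU}(Z')\subseteq\mathfrak a_{P(q)}(Z')\subseteq\mathfrak a_{\Pi(q),L,U}(Z').$$
Forward search with either new abstraction terminates and decides reachability.

*Proof.* Fix a timed word in $\mathrm{Lang}(q,v)$. The truth of its non-exposed atoms does not depend on the starting valuation. So the word is executable exactly from the valuations lying in all half-spaces $H(\varphi,\tau_i)$, where $\varphi$ is exposed at position $i$.

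For each clock, keep only the tightest upper and the tightest lower half-space. Discard the lower one if it allows the value $0$. The remaining half-spaces define a box $B$ containing the same valuations as before. We claim that they are LU-bounded.

- Suppose the upper half-space on $x$ is not. Then it allows a value $r\ge v(x)$ with $\langle r\rangle>U_x$. We have $v[x\mapsto r]\in B$, and $v[x\mapsto r]\preceq_{LU}v[x\mapsto r']$ for every $r'\ge r$. For large $r'$ the latter valuation is outside $B$, contradicting validity.
- Suppose the lower half-space on $y$ is not. Since it excludes $0$, it excludes some $r\ge0$ with $\langle r\rangle>L_y$. Then $v\preceq_{LU}v[y\mapsto r]\notin B$, again contradicting validity.

If $B$ missed $Z'$, Lemma 2 would give a single half-space, or a pair $H(u,\tau_i)\cap H(\ell,\tau_j)$ on different clocks, that misses $Z'$. In the second case $\tau_i-\tau_j\in I(u,\ell)$, because times are nondecreasing. In both cases we obtain a probe with LU-bounded half-spaces that contains $v$ and misses $Z'$. This contradicts the assumption on $v$. So $B$ meets $Z'$, and the word is in $\mathrm{Lang}(q,Z')$.

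The first inclusion is (O). For the second, $H(\varphi,s)$ is $\mathrm{level}(\varphi)$-bounded for every $s\ge0$. Hence every probe with LU-bounded half-spaces belongs to $\mathcal B(P(q))$.

In both families, all half-spaces are $\gamma$-bounded for a single finite $\gamma$. Termination follows from (O) and (F2), and correctness from Lemma 1. ∎

**Both inclusions can be strict.** Take two clocks and consider the zones $\{y-x=j\}$ for $0\le j<c$, where $c\ge2$.

- Let $q$ have two transitions to dead ends, with guards $x\le c$ and $y\ge2c$. These $c$ zones have different LU-abstractions but the same $\mathfrak a_{P(q)}$-abstraction.
- Let $q$ instead have one such transition, with guard $x\le c\wedge y\ge2c$. The zones now have different $\mathfrak a_{P(q)}$-abstractions. They have the same $\mathfrak a_{\Pi(q)}$-abstraction, because they meet the same single probes and no pair probe.

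## 6. An exponential separation

An *LU-cover* of a state $q$ is a finite family of sets $\mathfrak a_{L^jU^j}(W_j)$ with two properties:

- every valuation reachable at $q$ lies in one of the sets;
- no accepting state is reachable from $(q,v)$ for any $v$ in any of the sets.

The zones $W_j$ are arbitrary and need not be reachable. The bounds are also arbitrary: they may vary with $j$, be infinite, or fail to be valid.

When the algorithms of [1, 2, 3, 5, 7, 8] answer "unreachable" on a diagonal-free automaton, their stored nodes at $q$ give an LU-cover. For [5], this follows from its invariants I1–I3. The same holds for any method that ends with an inductive invariant given as a list of zones.

**Theorem 3.** For every $m\ge1$ there is an automaton with $3m+1$ clocks, $m+2$ states, $6m$ transitions and constants at most $2m+2$ such that:

- forward search with the test of Theorem 1 stores exactly $m+1$ nodes, in every search order, and answers "unreachable";
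- every LU-cover of its initial state has at least $2^m$ members.

*Proof.* The clocks are $h$ and $x_i,y_i,z_i$ for $1\le i\le m$. The states are $q$ (initial), $p_1,\dots,p_m$, and $f$ (accepting). Put $K=2m+2$. For each $i$ there are six transitions.

| Transition | Guard | Reset |
|---|---|---|
| $q\to q$ | true | $x_i,y_i,z_i$ |
| $q\to p_i$ | true | $x_i,z_i$ |
| $p_i\to q$ | $x_i\ge2$ | none |
| $q\to f$ | $x_i\le1\wedge y_i>1$ | none |
| $q\to f$ | $x_i\le K\wedge z_i>K$ | none |
| $q\to f$ | $h\le K\wedge y_i>K$ | none |

*Upper bound.* The atom $x_i\ge2$ is never exposed on a path from $q$, and a path enters $f$ at most once. So at $q$, only the pairs $(x_i,y_i)$, $(x_i,z_i)$ and $(h,y_i)$ can have pair bounds above $-\infty$. Moreover $U_{x_iy_i}\le1$.

The initial node $(q,Z_0)$ has no successor at $f$ and one successor at each $p_i$. Let $Z$ be a zone at $q$ obtained from $Z_0$ by one self-loop or by one round trip through some $p_i$. Apply Theorem 1 with $Z'=Z_0$.

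Conditions (a) and (b) fail because $Z'_{0y}=\infty$ and $Z'_{x0}=0$ for all clocks. For (c), note that $Z'_{xy}=0$ for all clocks $x,y$. Throughout $Z$ we have $z_j=x_j$ and $y_j\le h$, so (c) fails for $(x_j,z_j)$ and $(h,y_j)$. Also, either $y_j=x_j$ throughout $Z$, or $x_j\ge2$ throughout $Z$. So (c) fails for $(x_j,y_j)$ too.

Thus every such $Z$ is discarded, and exactly $m+1$ nodes are stored.

*Lower bound.* For $S\subseteq\{1,\dots,m\}$ consider the following run.

1. Wait $1$.
2. For each $i\in S$ in turn, go to $p_i$, wait $2$, and return.
3. Wait $\frac12$.
4. Take the self-loops of all $i\notin S$ without delay.

The resulting valuation $v_S$ has $h<K$. For $i\notin S$ it has $x_i=0$. For $i\in S$ it has
$$x_i=z_i\in\mathbb N+\tfrac12,\qquad y_i=h\ge x_i+1 .$$

Suppose one member $C=\mathfrak a_{LU}(W)$ of a cover contains $v_S$ and $v_T$ with $S\ne T$. Without loss of generality there is $i\in T\setminus S$. Write $x,y,z$ for $x_i,y_i,z_i$. The set $C$ is downward closed under $\preceq_{LU}$.

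First, $\langle v_T(x)\rangle\le U_x$. Otherwise, lowering $x$ by $\frac14$ gives a valuation $v\preceq_{LU}v_T$, so $v\in C$. It has $x<z<K$, and reaches $f$ by waiting until $x=K$. This is impossible for a member of a cover.

Second, $\langle v_T(y)\rangle\le L_y$. Otherwise, raising $y$ gives a valuation $v\preceq_{LU}v_T$ with $y>h$. It reaches $f$ by waiting until $h=K$, which is again impossible.

Choose $w_S,w_T\in W$ with $v_S\preceq_{LU}w_S$ and $v_T\preceq_{LU}w_T$. The two inequalities force
$$w_S(x)=0,\qquad w_T(x)\le v_T(x),\qquad w_T(y)\ge v_T(y).$$
Hence $W_{x0}=0$, $W_{0y}\ge\frac32$ and $W_{xy}\ge1$.

The box $\{x\le1,\ y>1\}$ has $\beta_{x0}=-1$, $\beta_{0y}=\frac32$ and $\beta_{xy}=\frac12$, and its other entries are $-\infty$. By Lemma 2 it meets $W$. So a transition to $f$ is enabled in $W\subseteq C$, a contradiction.

Each member of the cover therefore contains at most one of the $2^m$ reachable valuations $v_S$. ∎

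## 7. The coarsest abstraction for a profile

Part (ii) of the next theorem is the analogue, for profiles, of the optimality theorem of [2].

**Theorem 4.** Let $\Pi$ be a profile.

**(i)** For any $L,U$, the signature of a zone with respect to $\mathfrak a_{\Pi,L,U}$ is computable in time $O(n^2+|\Pi|)$. Given the signatures, each inclusion test takes $O(n^2)$ comparisons.

**(ii)** Let $Z'$ be time-elapsed. A valuation $v$ belongs to $\mathfrak a_\Pi(Z')$ iff the following holds for every automaton over $X$ and every state $q$ with $\Pi(q)\subseteq\Pi$: if an accepting state is reachable from $(q,v)$, then one is reachable from $(q,Z')$.

*Proof.* Let $u$ be an upper atom on $x$ with constant $d$, and $\ell$ a lower atom on $y\ne x$ with constant $c$. For $B=H(u,s)\cap H(\ell,t)$, the finite entries of $\beta(B)$ are
$$\beta_{x0}=\langle s-d\rangle^*,\qquad\beta_{0y}=\langle c-t\rangle^*,\qquad\beta_{xy}=\langle c-d+s-t\rangle^*.\tag{2}$$
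Here $\langle r\rangle^*=\langle r\rangle$ if the atoms involved in that entry are non-strict, and $\langle r\rangle^*=\lfloor r\rfloor+\frac12$ otherwise. In both cases $\langle r\rangle^*$ is a nondecreasing function of $\langle r\rangle$. A single half-space has just the corresponding one of the first two entries.

**(i)** Let $T_\varphi$ be the set of $s\ge0$ for which $H(\varphi,s)$ is LU-bounded and meets $Z$. For a pair $(u,\ell)$ put
$$D=\{\delta:\langle c-d+\delta\rangle^*\le Z_{xy}\}.$$
These sets are intervals, possibly empty, with integer or infinite endpoints. Each is found in constant time.

By Lemma 2, $H(u,s)\cap H(\ell,t)$ is in the family and meets $Z$ iff $s\in T_u$, $t\in T_\ell$ and $s-t\in I(u,\ell)\cap D$. So the possible values of $s-t$ form the interval
$$(T_u-T_\ell)\cap I(u,\ell)\cap D,$$
where $T_u-T_\ell$ is the set of differences.

By (2), the contribution of the pair to $\sigma(Z)_{xy}$ is determined by the upper end of this interval and by whether that end is attained. Likewise, the contribution of an atom $\varphi$ to $\sigma(Z)_{x0}$ or $\sigma(Z)_{0y}$ is read from an end of $T_\varphi$. Pair probes add nothing to those two entries. Each atom and each pair thus costs constant time. Lemma 3 gives the inclusion test.

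**(ii)** Suppose $v\in\mathfrak a_\Pi(Z')$ and $\Pi(q)\subseteq\Pi$. Then $v\in\mathfrak a_{\Pi(q)}(Z')$, and Theorem 2 applies with $L=U=+\infty$.

Conversely, let a probe $B$ contain $v$ and miss $Z'$. Some entry of $\beta(B)$ exceeds the corresponding entry of $Z'$. It is not $(0,y)$, because $Z'_{0y}=\infty$.

We build an automaton that is a single path from $q$ to an accepting state. For $r\ge0$, the condition $\langle y\rangle=\langle r\rangle$ is a guard, of the form $y=k$ or $k<y<k+1$. Put $\delta=s-t$.

| Violated entry | First transition | Second transition |
|---|---|---|
| $(x,0)$ | reset some $y\ne x$ | guard $u\wedge\langle y\rangle=\langle s\rangle$ |
| $(x,y)$, $\delta=0$ | guard $u\wedge\ell$ | none |
| $(x,y)$, $\delta>0$ | guard $\ell$, reset $y$ | guard $u\wedge\langle y\rangle=\langle\delta\rangle$ |
| $(x,y)$, $\delta<0$ | guard $u$, reset $x$ | guard $\ell\wedge\langle x\rangle=\langle-\delta\rangle$ |

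In the first row only $u$ is exposed. In the other rows only $u$ and $\ell$ are exposed, in an order allowed by $\Pi$ because $\delta\in I(u,\ell)$. So $\Pi(q)\subseteq\Pi$.

The path is executable from $v$. In the first row, use times $0$ and $s$. In the other rows, test $u$ at time $s$ and $\ell$ at time $t$.

Suppose the path were executable from $Z'$. In the first row, $Z'$ would meet $H(u,s')$ for some $s'$ with $\langle s'\rangle=\langle s\rangle$. In the other rows, it would meet $H(u,s')\cap H(\ell,t')$ with $\langle s'-t'\rangle=\langle\delta\rangle$. By (2), this box has the same value as $B$ at the violated entry, contradicting Lemma 2. ∎

## 8. Diagonal constraints

Now guards may also compare a difference $x-y$ with an integer. Let $M\ge1$ be an integer bounding the absolute values of all guard constants.

Bouyer's impossibility result [10] concerns operators that *enlarge* a zone. The operator below need not do so.

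**Theorem 5.** There is a map $N$ from zones to zones, depending only on $X$ and $M$ and computable in polynomial bit complexity, with the following properties.

**(i)** $N(Z)$ is defined by constants of absolute value at most $M\cdot2^{O(n^4)}$.

**(ii)** $\mathrm{Lang}(q,N(Z))=\mathrm{Lang}(q,Z)$ for every state $q$ of every automaton over $X$ with constants bounded by $M$.

Consequently, $N(Z)\subseteq N(Z')$ is a sound subsumption with finitely many equivalence classes. It takes $O(n^2)$ comparisons once both images are known. Forward search that applies $N$ to every successor and uses plain inclusion decides reachability. It never splits a zone, and it stores at most $2^{O(n^6+n^2\log M)}$ zones per state.

The proof adapts the coefficient-reduction idea of Frank and Tardos [15]. In our version small sums keep their exact values, not only their signs. We use the following result.

**Simultaneous approximation** [14, Proposition 1.39]. Given $\alpha\in\mathbb Q^d$ and a rational $0<\varepsilon<1$, one can find in polynomial time $p\in\mathbb Z^d$ and an integer $k$ such that
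$$\|k\alpha-p\|_\infty\le\varepsilon,\qquad1\le k\le2^{d(d+1)/4}\varepsilon^{-d}.$$

Put $K=(n+1)M$, $\varepsilon=1/(4n+4)$ and $Q=2^{d^2}\varepsilon^{-d}$. Call $b\in\{0,1\}^d$ *short* if it has at most $n+1$ ones. For $z,z'\in\mathbb Z^d$, write $z\equiv z'$ if, for every short $b$, the numbers $b\cdot z$ and $b\cdot z'$ are equal, or both greater than $K$, or both less than $-K$. This is an equivalence relation.

**Lemma 4.** Given $z\in\mathbb Z^d$, one can compute in polynomial time $\bar z\equiv z$ with $\|\bar z\|_\infty\le4KQ$.

*Proof.* Suppose $R=\|z\|_\infty>4KQ$. Apply simultaneous approximation to $\alpha=z/R$, and put $\lambda=R/k$. Then $\lambda>4K\ge8$ and
$$z=\lambda(p+\eta)\quad\text{with}\quad\|\eta\|_\infty\le\varepsilon .$$
Also $\|p\|_\infty\le k$, since $p$ is integral and $\|k\alpha\|_\infty=k$. Define the integer vector
$$z'=z-\lfloor\lambda/2\rfloor\,p=\mu p+\lambda\eta,\qquad\text{where }\lambda/2\le\mu\le\lambda/2+1 .$$

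Let $b$ be short, so that $|b\cdot\eta|\le\frac14$. If $b\cdot p=0$, then $b\cdot z'=b\cdot z$. Otherwise both numbers have the sign of $b\cdot p$ and absolute value at least $\lambda/2-\lambda/4>K$. Hence $z'\equiv z$.

Moreover,
$$\|z'\|_\infty\le(\lambda/2+1)k+\lambda\varepsilon\le R/2+R/8+R/8=\tfrac34R .$$
Repeating this step $O(\log R)$ times gives $\bar z$. ∎

*Proof of Theorem 5.* List the $d\le n(n+1)$ finite off-diagonal constraints of the canonical matrix of $Z$. Let $z\in\mathbb Z^d$ be the vector of their integer constants. Define $N(Z)$ by the same constraints, with the same strictness, but with constants $\bar z$. This gives (i). The canonical form of $N(Z)$ is then computed in polynomial time.

Each coordinate of $\bar z$ has the same sign as the corresponding coordinate of $z$. So the new constraints still force all clocks to be nonnegative.

Call a finite system of difference constraints over $X_0$ *small* if its constants are reals in $[-M,M]$. We claim that a small system $Y$ is satisfiable in $Z$ iff it is satisfiable in $N(Z)$.

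A simple cycle formed from constraints of $Z$ and $Y$ has at most $n+1$ edges. Its constants add up to $b\cdot z+\gamma$, with $b$ short and $|\gamma|\le K$. The corresponding cycle for $N(Z)$ has sum $b\cdot\bar z+\gamma$. Since $\bar z\equiv z$, the two sums have the same sign, zero included. The two cycles also have the same strictness. The claim follows from (F1). Taking $Y$ to have no constraints shows that $N(Z)$ is nonempty.

Now fix a timed word, and let $v$ be the starting valuation. At time $\tau_i$, a clock $x$ has value $v(x)+\tau_i$ if it has not been reset, and $\tau_i-\tau_j$ if it was last reset at step $j$. So each atom along the word is of one of three kinds:

- it is independent of $v$;
- it is the same diagonal atom applied to $v$;
- it compares some $v(x)$ with a real $r\le M$.

In the last case, if $r<0$, its truth is again independent of $v$. Hence the set of valuations that can execute the word is empty or is defined by a small system. The claim gives (ii).

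By (i), the range of $N$ has at most $\bigl(M\,2^{O(n^4)}\bigr)^{n(n+1)}$ elements. The statements about forward search now follow from (ii) and Lemma 1. ∎

Theorem 5 is a worst-case result. The map $N$ changes a zone only when its constants are very large, and the resulting subsumption is not claimed to be coarser than $\mathcal G$-simulation. It shows that a finite, language-preserving zone graph can be built with neither splitting nor an NP-hard test. By Lemma 1, any other sound pruning rule can be used alongside it.

## References

1. F. Herbreteau, D. Kini, B. Srivathsan, I. Walukiewicz. Using non-convex approximations for efficient analysis of timed automata. FSTTCS 2011. arXiv:1110.3704.
2. F. Herbreteau, B. Srivathsan, I. Walukiewicz. Better abstractions for timed automata. LICS 2012; *Information and Computation* 251, 2016. arXiv:1110.3705.
3. G. Behrmann, P. Bouyer, K. G. Larsen, R. Pelánek. Lower and upper bounds in zone-based abstractions of timed automata. *STTT* 8, 2006.
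4. G. Behrmann, P. Bouyer, E. Fleury, K. G. Larsen. Static guard analysis in timed automata verification. TACAS 2003.
5. F. Herbreteau, B. Srivathsan, I. Walukiewicz. Lazy abstractions for timed automata. CAV 2013. arXiv:1301.3127.
6. P. Gastin, S. Mukherjee, B. Srivathsan. Reachability in timed automata with diagonal constraints. CONCUR 2018. arXiv:1806.11007.
7. P. Gastin, S. Mukherjee, B. Srivathsan. Fast algorithms for handling diagonal constraints in timed automata. CAV 2019. arXiv:1904.08590.
8. P. Gastin, S. Mukherjee, B. Srivathsan. Reachability for updatable timed automata made faster and more effective. FSTTCS 2020. arXiv:2009.13260.
9. P. Bouyer, P. Gastin, F. Herbreteau, O. Sankur, B. Srivathsan. Zone-based verification of timed automata: extrapolations, simulations and what next? FORMATS 2022. arXiv:2207.07479.
10. P. Bouyer. Forward analysis of updatable timed automata. *Formal Methods in System Design* 24, 2004.
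11. J. Bengtsson, W. Yi. Timed automata: semantics, algorithms and tools. In *Lectures on Concurrency and Petri Nets*, 2004.
12. W. Wang, L. Jiao. Difference bound constraint abstraction for timed automata reachability checking. FORTE 2015.
13. V. Roussanaly, O. Sankur, N. Markey. Abstraction refinement algorithms for timed automata. CAV 2019.
14. A. K. Lenstra, H. W. Lenstra, L. Lovász. Factoring polynomials with rational coefficients. *Mathematische Annalen* 261, 1982.
15. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
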